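\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\gF}{\mathfrak F}
\newcommand{\gD}{\mathfrak D}
\newcommand{\gh}{\mathfrak h}
\newcommand{\gk}{\mathfrak k}
\newcommand{\gG}{\mathfrak g}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\cB}{\mathcal B}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\mathrm d}
\newcommand{\dG}{\mathrm d\Gamma}
\newcommand{\e}{\mathrm e}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ve}{\varepsilon}
\newcommand{\bPsi}{\boldsymbol\Psi}
\newcommand{\bD}{\mathbf D}
\newcommand{\bF}{\mathbf F}
\newcommand{\bG}{\mathbf G}
\newcommand{\bJ}{\mathbf J}
\newcommand{\spp}{\sigma_{\rm pp}}
\newcommand{\loc}[1]{\|#1\|_{\rm loc}}
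\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Weak decay of $W^\pm$ at arbitrary coupling]{Limiting absorption for the weak decay of the vector bosons $W^\pm$: arbitrary coupling and all energies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the cutoff Hamiltonian of Barbaroux and Guillot for the decay of $W^\pm$ into leptons, with massless neutrinos. For every value of the coupling constant we prove a Mourre inequality with the best constant, a limiting absorption principle and local decay, at all energies outside a closed countable set. No infrared regularization is needed. For small coupling, the limiting absorption principle holds uniformly on the whole real axis, across the ground state energy and all thresholds. The latter result needs only $r>1/2$ derivatives of the kernels in each energy variable, and it fails for $r=1/2$.
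\end{abstract}

\maketitle

\section{Introduction}

This article is about the Hamiltonian $H=H_0+gH_I$ introduced by Barbaroux and Guillot \cite{BG} for the decay of the bosons $W^\pm$ into massive leptons and massless neutrinos. It acts in a Fock space, and its interaction is cubic with square integrable kernels. We write $E=\inf\sigma(H)$, and $m_1$ is the mass of the electron.

The main theorem of \cite{BG} gives absolute continuity, a limiting absorption principle and local decay in $(E,m_1-\delta]$, for $g\le g_\delta$ and infrared regularized kernels. Aschbacher, Barbaroux, Faupin and Guillot \cite{ABFG} removed the regularization, still for small $g$ and below the first threshold. Alvarez and Faupin \cite{AF} reached higher energies. For massless neutrinos and small $g$ they proved a Mourre estimate and asymptotic completeness. They also showed that $H-E$ is unitarily equivalent to $H_0$ under conditions that make the kernels vanish at zero momenta (order $\nu>5/2$ in \cite[Remark 1.2]{AF}). Their results for arbitrary $g$ require massive neutrinos.

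We remove the smallness of $g$ from the theorem of \cite{BG}. Below $E+m_1-\delta$ its conclusions hold for every $g$, away from finitely many eigenvalues, and the decay rate $t^{1/2-s}$ becomes $t^{-s}$. If the kernels are also regular in the momenta of the massive particles, the conclusions hold at every energy which is neither an eigenvalue nor a threshold.

For small $g$ we then remove the exceptional energies. On the orthogonal complement of the ground state, the weighted resolvent is bounded and H\"older continuous up to the whole real axis, and local decay holds without energy cutoff. The kernels need not vanish at zero momenta. Examples show that excited eigenvalues do occur for large $g$. They also occur for every $g\neq0$ for some kernels admitted in \cite{BG}. So the absolute continuity above $E$ expected in \cite{BG} needs additional regularity, and we find the exact Sobolev exponent.

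The first part rests on Mourre's method \cite{Mo,ABG,Sa,HSS}. The form of the threshold set is the one known for massive fields \cite{DG,Ge}. The usual induction on the energy advances by the smallest mass, which is zero here. We replace it by a study of local limits of approximate eigenvectors. This uses a finite mode approximation in the manner of \cite{GJ} and a notion of limit close to that of \cite{Le}. The second part is a smoothness argument in the spirit of Kato \cite{Ka}, applied to annihilation operators adapted to the interacting vacuum. Their construction is reminiscent of the perturbation theory of lattice ground states, see \cite{Ya}. The conserved charge that we use was exploited in \cite{AF}, and the variable conjugate to the energy was used in \cite{HS}.

Related results on thresholds and local decay for the boson $Z^0$ are in \cite{BFG1,BFG2}. For weak local perturbations of a Fermi gas, see \cite{BM}.

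Section~\ref{s:model} describes the model and Section~\ref{s:main} states the results. Sections~\ref{s:mourre} and \ref{s:all} treat arbitrary coupling. Sections~\ref{s:dress} and \ref{s:small}, with the appendix, treat small coupling. The examples are in Section~\ref{s:ex}.

\section{The model}\label{s:model}

There are fourteen species of particles. For $\ell=1,2,3$ and $\epsilon=\pm$ they are the leptons $b_{\ell,\epsilon}$ of mass $m_\ell$, the massless neutrinos $c_{\ell,\epsilon}$, and the bosons $a_\epsilon$ of mass $m_W$. Here $0<m_1<m_2<m_3<m_W$. The one-particle space $\gh$ is the direct sum of twelve copies of $L^2(\R^3;\C^2)$ and two copies of $L^2(\R^3;\C^3)$. We write $\xi=(p,\text{spin})$. The Fock space $\gF$ over $\gh$ is antisymmetric in the fermions and symmetric in the bosons, with vacuum $\Omega$. For $f\in\gh$, the annihilation operator $\Psi(f)$ is antilinear in $f$.

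On $\gh$ let $m$ be the mass, $\omega=(p^2+m^2)^{1/2}$ the energy, and $\kappa=\omega-m$ the kinetic energy. We set
\[
H=H_0+gH_I(G),\qquad H_0=\dG(\omega),\qquad g\in\R,
\]
where $G=(G^{(\alpha)}_{\ell,\epsilon})$ and
\[
H_I(G)=\sum_{\ell,\epsilon}\int b^*_{\ell,\epsilon}(\xi_1)c^*_{\ell,-\epsilon}(\xi_2)
\big(G^{(1)}_{\ell,\epsilon}\,a_\epsilon(\xi_3)+G^{(2)}_{\ell,\epsilon}\,a^*_\epsilon(\xi_3)\big)\dd\xi_1\dd\xi_2\dd\xi_3+\text{h.c.}
\]
The following is assumed throughout.

\begin{hypothesis}
The kernels $G^{(\alpha)}_{\ell,\epsilon}(\xi_1,\xi_2,\xi_3)$ are square integrable.
\end{hypothesis}

Let $N_b$, $N_c$, $N_W$ be the numbers of massive leptons, neutrinos and bosons. We put
\[
N=N_b+N_c+N_W,\qquad \cM=1+N_b+N_W,\qquad Q=N_b-N_c=\dG(\mathsf q).
\]
The operator $\cM$ is $H_0$-bounded, but $N$ is not.

We use the \emph{energy representation}. The map $f\mapsto(|p|\omega)^{1/2}f$ identifies $\gh$ unitarily with $L^2(\R_+,\dd\kappa;\gk)$, where $\gk$ carries the species, the direction of $p$ and the spin. Derivatives in $\kappa$ always refer to this representation. For a Hilbert space $\cH$, $\Theta\in\gh\otimes\cH$ and $f\in\gh$, we write
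\[
\Theta(f)=(\la f|\otimes\one)\Theta\in\cH,\qquad
\hat\Theta(y)=(2\pi)^{-1/2}\int_0^\infty\e^{i\kappa y}\,\Theta\,\dd\kappa\in\gk\otimes\cH .
\]

Let $\pi$ be an orthogonal projection in $\gh$ which preserves the species, and let $\gF(\pi)=\Gamma(\pi)\gF$. We identify
\begin{equation}\label{e:fact}
\gF(\pi)\otimes\gF(1-\pi)\simeq\gF,\qquad
\Psi^*(f_1)\cdots\Psi^*(f_n)\Omega\otimes v\mapsto\Psi^*(f_1)\cdots\Psi^*(f_n)v .
\end{equation}
The factors of a monomial in creation and annihilation operators are called its legs. A monomial with all legs in $\pi\gh$ acts on the first factor of \eqref{e:fact}. A monomial that is even in the fermions and has all legs in $(1-\pi)\gh$ acts on the second. The projections and dilations applied to kernels below commute with complex conjugation, so they act in the same way on creation and annihilation legs.

We need the following form of the $N_\tau$ estimates of \cite{GJ}.

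\begin{lemma}\label{l:Ntau}
Let $X$ be a monomial with kernel $F\in L^2$ whose legs belong to distinct species. Suppose that the $i$-th leg lies in a subspace with number operator $N^{(i)}$, and that the leg $i_0$ is fermionic. Then
\[
\|Xu\|\le\|F\|\,\Big\|\prod_{i\ne i_0}(N^{(i)}+1)^{1/2}u\Big\| .
\]
\end{lemma}

\begin{proof}
A single fermionic leg has norm $\|F\|$. Add the other legs one at a time. For an orthonormal basis $(e_j)$ of the $i$-th subspace, an annihilation leg is handled by the Cauchy--Schwarz inequality and $\sum_j\|\Psi(e_j)u\|^2=(u,N^{(i)}u)$. A creation leg is handled by $\|\sum_j\Psi^*(e_j)u_j\|^2\le\sum_j(u_j,(N^{(i)}+1)u_j)$.
\end{proof}

In particular,
\begin{equation}\label{e:HI}
\|H_I(G)u\|\le C\|G\|\,\|\cM u\| .
\end{equation}
If the kernels are finite sums of products, $H_I(G)$ is $\cM^{1/2}$-bounded. By density, $H_I(G)$ always has $H_0$-bound zero. So $H$ is self-adjoint on $\cD(H_0)$ and bounded below for every $g$, as in \cite[Theorem 2.1]{AF}.

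Let $\gG$ be the $L^2$ space of families $F$ of kernels of the quadratic monomials $b^\sharp c^\sharp$, $b^\sharp a^\sharp$, $c^\sharp a^\sharp$, and let $B(F)$ be the sum of these monomials. By Lemma~\ref{l:Ntau},
\begin{equation}\label{e:B}
\|B(F)u\|\le C\|F\|\,\|\cM^{1/2}u\| .
\end{equation}
We have $J(f):=[\Psi(f),H_I(G)]=B(\bG(f))$, where the nonzero components of $\bG\in\gh\otimes\gG$ are, up to signs, the kernels $G$ and their conjugates. For $f\in\cD(\omega)$ the pull-through formula
\begin{equation}\label{e:pull}
[\Psi(f),H]=\Psi(\omega f)+gJ(f)
\end{equation}
holds in the sense of forms on $\cD(H)$. We define $\bPsi u,\bJ u\in\gh\otimes\gF$ by $(\bPsi u)(f)=\Psi(f)u$ and $(\bJ u)(f)=J(f)u$, for $u\in\cD(N^{1/2})$ and $u\in\cD(\cM^{1/2})$ respectively.

Finally, $H$ commutes with $Q$. For $0\le\mu<m_1$ let
\[
H^{(\mu)}=\dG(\omega-\mu\mathsf q)+gH_I(G).
\]
On the sector $\gF^{(q)}=\ker(Q-q)$ we have $H^{(\mu)}=H-\mu q$. The operator $H^{(\mu)}$ has the same form as $H$, with the same $\kappa$ and with masses $m_\ell-\mu$, $\mu$, $m_W$. For $\mu>0$ all of them are positive.

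\section{Main results}\label{s:main}

We treat two cases together. They differ by the set $\cS$ of species in whose variables the kernels are assumed regular.

\smallskip
\noindent\emph{Case I.} $\cS$ consists of the neutrinos, and $\Sigma=E+m_1$.

\noindent\emph{Case II.} $\cS$ consists of all species, and $\Sigma=+\infty$.
\smallskip

The conjugate operator is
\[
A=\dG(a),\qquad a=\tfrac i2(\kappa\partial_\kappa+\partial_\kappa\kappa)\one_\cS .
\]
In Case I this is the operator used in \cite{BG}. For $s\in\R$ and $\Theta$ in $\gh$ or in $\gh\otimes\cH$, let
\[
\|\Theta\|_s^2=\int_\R\la y\ra^{2s}\|\one_\cS\hat\Theta(y)\|^2\dd y+\|(1-\one_\cS)\Theta\|^2,\qquad \la y\ra=(1+y^2)^{1/2}.
\]
For $s\ge0$ let $\gh^s=\{f\in\gh;\ \|f\|_s<\infty\}$. Let $\Lambda_s$ be the self-adjoint operator of the quadratic form $\|f\|_s^2$, and put
\[
W_s=(1+\dG(\Lambda_s))^{1/2}.
\]
Each result uses only some of the following conditions.

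\begin{hypothesis}\label{h}\

\noindent$(i)$ The map $t\mapsto G_t=(\e^{-ita})^{\otimes3}G$ is of class $C^2$ with values in $L^2$.

\noindent$(ii)$ As a function of $\kappa_2=|p_2|$, $G$ belongs to $H^1_0(\R_+;L^2)$. Equivalently, in the momentum representation, $|p_2|^{-1}G$ and $\partial G/\partial|p_2|$ are in $L^2$.

\noindent$(iii)$ $G\in\gh^r\otimes\gh^r\otimes\gh^r$ for some $r\in(\frac12,1)$.
\end{hypothesis}

\begin{remark}
Suppose that, in the momentum representation, $G$ and all its derivatives in $|p_1|,|p_2|,|p_3|$ are bounded and rapidly decreasing. This covers all Schwartz kernels. In the energy representation, $G$ and its derivatives under the operators $\kappa_i\partial_{\kappa_i}$ are then $O(\kappa_1^{1/4}\kappa_2\kappa_3^{1/4})$ and rapidly decreasing. A dyadic piece $\kappa_i\sim\sigma\le1$ contributes a factor $O(\sigma^{3/4-r})$ to the norm in $(iii)$. So $(i)$--$(iii)$ hold in Case II for every $r<3/4$. Likewise, $\cD(W_s)$ contains the finite particle vectors with Schwartz wave functions if $s<3/4$.

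In Case I, $(i)$ means that $(p_2\cdot\nabla_{p_2})^jG\in L^2$ for $j=1,2$, which follows from \cite[Hypothesis 3.1(iii)]{BG}. If moreover $\|\one_{|p_2|\le\sigma}G\|\le C\sigma$, interpolation between $L^2$ and $H^2$ bounds the dyadic pieces by $C\sigma^{1-3r/2}$. Thus the assumptions of \cite{BG}, or those of \cite{ABFG}, imply $(iii)$ for $r<2/3$. Condition $(ii)$ is not a formal consequence of those assumptions, but it does not require $G$ to vanish at $p_2=0$.
\end{remark}

Let $T$ be the set of all nonempty finite sums of nonzero masses, repetitions being allowed. Let $\spp(H)$ be the set of eigenvalues of $H$, and
\[
\tau=\spp(H)+(T\cup\{0\}).
\]
Our first result has no restriction on the coupling constant.

\begin{theorem}\label{t:all}
Assume Hypothesis~\ref{h}$(i)$ and $(ii)$, and let $g\in\R$.

\noindent$(i)$ $\sigma(H)=[E,\infty)$ and $E$ is an eigenvalue. Below $\Sigma$, the set $\tau$ is closed and countable, and the eigenvalues, counted with multiplicity, can accumulate only at points of $\spp(H)+T$. In particular, only finitely many lie in $[E,E+m_1-\delta]$, for any $\delta>0$. The spectrum in $(E,\Sigma)\setminus\tau$ is purely absolutely continuous.

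\noindent$(ii)$ For $s>1/2$ the limits
\[
\lim_{\ve\downarrow0}\la A\ra^{-s}(H-\lambda\pm i\ve)^{-1}\la A\ra^{-s}
\]
exist in norm, locally uniformly in $\lambda\in(E,\Sigma)\setminus\tau$.

\noindent$(iii)$ For $0<s<1$ and $f\in C_0^\infty((E,\Sigma)\setminus\tau)$,
\[
\|\la A\ra^{-s}\e^{-itH}f(H)\la A\ra^{-s}\|\le C\la t\ra^{-s}.
\]
\end{theorem}

The proof does not use the conservation of $Q$. It therefore applies unchanged to the full interaction of \cite{AF}, which also contains terms $b^*c\,a^\sharp$. For the present model, the infrared condition can be dropped if one works in a fixed sector.

\begin{theorem}\label{t:sector}
Assume only Hypothesis~\ref{h}$(i)$, and let $g\in\R$. For each $q\in\Z$ there is a countable set $\tau_q$, closed in $(-\infty,\Sigma)$, such that $(ii)$ and $(iii)$ of Theorem~\ref{t:all} hold in $\gF^{(q)}$ with $\tau_q$ in place of $\tau$. In particular, $H$ has no singular continuous spectrum below $\Sigma$.
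\end{theorem}

These two theorems give no resolvent bound at the exceptional energies, and the second gives no uniformity in $q$. For small coupling both limitations disappear.

\begin{theorem}\label{t:small}
Assume Hypothesis~\ref{h}$(iii)$ and let $\frac12<s<r$. In Case II let $I=\R$. In Case I let $I=(-\infty,m_1-\delta]$, where $0<\delta<m_1$. There is $g_0>0$ such that the following holds for $|g|\le g_0$.

\noindent$(i)$ $E$ is a simple eigenvalue, and the spectrum of $H$ in $I\setminus\{E\}$ is purely absolutely continuous.

\noindent$(ii)$ Let $P$ be the ground state projection. The function
\[
z\mapsto W_s^{-1}(H-z)^{-1}(1-P)W_s^{-1}
\]
is bounded, and uniformly H\"older continuous of order $s-\frac12$ in norm, on each of the sets $\{\mathrm{Re}\,z\in I,\ \pm\mathrm{Im}\,z>0\}$.

\noindent$(iii)$ In Case II, for all $t\in\R$,
\[
\|W_s^{-1}\e^{-itH}(1-P)W_s^{-1}\|\le C\la t\ra^{-s}.
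\]
\end{theorem}

For these weights the rate in $(iii)$ is optimal already at $g=0$, since $\|\e^{-it\omega}f\|_s\le C\la t\ra^s\|f\|_s$. The next statement shows that the eigenvalues in Theorem~\ref{t:all} cannot be excluded, and that $r>1/2$ is needed in Case II of Theorem~\ref{t:small}.

\begin{proposition}\label{p:ex}
Consider Case II. Each of the following occurs for kernels that satisfy all the hypotheses of \cite{BG}.

\noindent$(a)$ $G\in C_0^\infty$, and for every $\eta>0$ there is $g>0$ such that $E+\eta\in\spp(H)$.

\noindent$(b)$ $G\in(\gh^r)^{\otimes3}$ for all $r<\frac12$, and $H$ has an eigenvalue above $E$ for every $g\ne0$.

\noindent$(c)$ $G\in(\gh^{1/2})^{\otimes3}$, and $H$ has an eigenvalue above $E$ for a sequence $g_n\to0$.
\end{proposition}

We now state the two main steps of the proofs. The first is a Mourre inequality. We write $\one_\Delta(H)$ for spectral projections.

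\begin{theorem}\label{t:mourre}
Let $g\in\R$ and $0\le\mu<m_1$. Assume Hypothesis~\ref{h}$(i)$, and also $(ii)$ if $\mu=0$. Write $H$ for $H^{(\mu)}$, and define $E,\Sigma,T,\tau$ from this operator and its masses. Then $H$ is of class $C^2(A)$, and the following holds.

\noindent$(a)$ $E$ is an eigenvalue. Below $\Sigma$, the set $\tau$ is closed and countable, and the eigenvalues, counted with multiplicity, accumulate only in $\spp(H)+T$.

\noindent$(b)$ Let $\lambda\in(E,\Sigma)\setminus\tau$ and $d(\lambda)=\lambda-\max(\tau\cap[E,\lambda])$. For every $\theta<d(\lambda)$ there is an open interval $\Delta\ni\lambda$ such that
\begin{equation}\label{e:mourre}
\one_\Delta(H)[H,iA]\one_\Delta(H)\ge\theta\,\one_\Delta(H).
\end{equation}
For $\mu=0$, no $\theta>d(\lambda)$ has this property.
\end{theorem}

The second step is the construction of a dressed annihilation operator $\bD$. Let $\gD=\cD(H_0)\cap\cD(N)$, with its graph norm. This is the domain of $H^{(\mu)}$ for $\mu>0$, so $\e^{-itH}$ is a bounded strongly continuous group on $\gD$. Let $L=\omega\otimes\one+\one\otimes H$ in $\gh\otimes\gF$.

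\begin{proposition}\label{p:dress}
Assume Hypothesis~\ref{h}$(iii)$ and let $\frac12<s<r$. For small $g$, $H$ has an eigenvector $\Omega_g\in\gF^{(0)}$, with orthogonal projection $P$, and there are bounded operators $\bD,\bF:\gD\to\gh\otimes\gF$ with the following properties. Here $u\in\gD$, $[u]=\|\bD u\|_{-s}$, and $C$ does not depend on $g$.

\noindent$(a)$ $\displaystyle\bD\e^{-itH}u=\e^{-itL}\bD u-i\int_0^t\e^{-i(t-t')L}\bF\e^{-it'H}u\,\dd t'$.

\noindent$(b)$ $\|\bF u\|_s\le C|g|\,[u]$. In Case II, $\|\widehat{\bF u}(y)\|\le\gamma(y)[u]$ for a function $\gamma$, independent of $u$, with $\|\la y\ra^s\gamma\|_{L^2}\le C|g|$.

\noindent$(c)$ $\|\bD u\|_s\le C\|W_su\|$ if $u\in\cD(W_s)$, and $\|W_s^{-1}(1-P)u\|\le C[u]$.
\end{proposition}

\section{Proof of the Mourre inequality}\label{s:mourre}

In this section $H$, $H_0$ and $m$ refer to $H^{(\mu)}$. The group $\e^{itA}$ preserves $\cD(H_0)$, and
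\[
\e^{-itA}H\e^{itA}=H_0+(\e^t-1)\dG(\one_\cS\kappa)+gH_I(G_t).
\]
By \eqref{e:HI} and Hypothesis~\ref{h}$(i)$, this is a $C^2$ function of $t$ with values in the bounded operators from $\cD(H_0)$ to $\gF$. Hence $H$ is of class $C^2(A)$, and
\[
K:=[H,iA]=\dG(\one_\cS\kappa)+gH_I(G'),\qquad G'=\partial_tG_t|_{t=0}.
\]
By the virial theorem \cite[Proposition 7.2.10]{ABG}, $(\phi,K\phi)=0$ for every eigenvector $\phi$ of $H$.

We first approximate $H$ by an operator in which only finitely many modes interact. For $k\ge1$ divide $\R_+$ into the intervals $[2^{j/2^k},2^{(j+1)/2^k})$, $j\in\Z$. Let $\kappa_k$ be the step function equal to the left endpoint on each of them, so that $0\le\kappa-\kappa_k\le2^{-k}\kappa$. Fix an orthonormal basis of $\gk$ consisting of real vectors of definite species. Let $\varpi_k$ project onto the functions that are constant on these intervals, vanish outside $[2^{-k},2^k)$, and take values in the span of the first $k$ basis vectors. The $\varpi_k$ have finite rank, increase to $1$, and commute with $m$ and $\kappa_k$.

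In the factorization \eqref{e:fact} for $\varpi_k$, the operators
\begin{gather*}
H_{0,k}=\dG(\varpi_k(m+\kappa_k)),\qquad H_k=H_{0,k}+gH_I(\varpi_k^{\otimes3}G),\\
K_k=\dG(\varpi_k\one_\cS\kappa_k)+gH_I(\varpi_k^{\otimes3}G')
\end{gather*}
act on the first factor, where $H_{0,k}$ and $H_k$ have compact resolvents. The particles in the second factor are called \emph{outer}. Their mass and kinetic energies are
\[
M_k=\dG((1-\varpi_k)m),\quad R_k=\dG((1-\varpi_k)\kappa_k),\quad R^\cS_k=\dG((1-\varpi_k)\one_\cS\kappa_k).
\]
All these operators are $H_0$-bounded uniformly in $k$. By \eqref{e:HI},
\begin{equation}\label{e:approx}
\begin{split}
\|(H-H_k-M_k-R_k)(H_0+1)^{-1}\|&\to0,\\
\|(K-K_k-R_k^\cS)(H_0+1)^{-1}\|&\to0 .
\end{split}
\end{equation}
The three outer operators tend to zero on finite products of compactly supported one-particle states, hence on $\cD(H_0)$. So $H_{0,k}\to H_0$, $H_k\to H$ and $K_k\to K$ strongly on $\cD(H_0)$. In particular, $H_k\to H$ in the strong resolvent sense.

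The next lemma uses only $G\in L^2$.

\begin{lemma}\label{l:gs}
If $\mu>0$, then $E$ is an eigenvalue. If $\mu=0$, then $\sigma(H)=[E,\infty)$.
\end{lemma}

\begin{proof}
The operators $H_k+M_k+R_k$ are uniformly bounded below and converge to $H$ in the norm resolvent sense. So $E_k=\inf\sigma(H_k)\to E$. If $\mu>0$, their spectrum below $E_k+\min m$ is discrete. Hence $f(H)$ is compact for $f\in C_0^\infty((-\infty,E+\min m))$. If $\mu=0$, their spectrum contains all the points $E_k+2^{j/2^k}$.
\end{proof}

We next bound the number of neutrinos that an approximate eigenvector can keep in any fixed finite set of modes.

\begin{lemma}\label{l:soft}
Let $\mu=0$ and assume Hypothesis~\ref{h}$(ii)$. Let $u_n\in\cD(H)$ be unit vectors with $(H-\lambda)u_n\to0$. Let $\zeta$ be a real, bounded, Lipschitz function of $\kappa$. For every finite orthonormal family $(f_j)$ of neutrino states,
\[
\limsup_n\sum_j\|\Psi(\zeta f_j)u_n\|^2\le C\|\partial_{\kappa_2}(\zeta(\kappa_2)G)\|^2 .
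\]
The constant depends only on $H$ and on a bound for $|\lambda|$.
\end{lemma}

\begin{proof}
For large $n$ we have $\|H_0u_n\|\le C$. Let $f$ be a neutrino state and $f_t=\e^{-it\omega}f$. Differentiating $\e^{it(H-\lambda)}\Psi(f_t)u_n$ with the help of \eqref{e:pull} gives
\begin{equation}\label{e:duh}
\Big\|\Psi(f)u_n-ig\!\int_0^t\!\e^{it'(H-\lambda)}J(f_{t'})u_n\,\dd t'\Big\|
\le\|\Psi(f_t)u_n\|+|t|\,\|f\|\,\|(H-\lambda)u_n\| ,
\end{equation}
first for $f\in\cD(\omega)$, and then for all $f$ by continuity. If $\|f(\kappa)\|_\gk^2\le c\kappa$, Plancherel's theorem gives
\[
\int_\R\|\Psi(f_t)u_n\|^2\dd t\le2\pi c\,(u_n,H_0u_n).
\]
Such $f$ are dense, and $\|\Psi(f_t)\|\le\|f\|$ because neutrinos are fermions. So for every neutrino state $f$, the mean of $\|\Psi(f_t)u_n\|$ over $|t|\le t_0$ tends to zero as $t_0\to\infty$, uniformly in $n$.

Let $\one_c$ be the projection onto the neutrino species, and put
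\[
\Theta^\pm=ig\int_0^{\pm t_0}(1-|t|/t_0)\,\e^{it(L-\lambda)}\zeta\one_c\bJ u_n\,\dd t .
\]
Averaging \eqref{e:duh} over $t$ between $0$ and $\pm t_0$ shows that
\begin{equation}\label{e:theta}
\lim_{t_0\to\infty}\limsup_n\|\Psi(\zeta f)u_n-\Theta^\pm(f)\|=0 .
\end{equation}
Let $\beta(y)=\|\widehat{\zeta\one_c\bG}(y)\|$. Since $\e^{it\omega}$ translates $y$, \eqref{e:B} gives
\[
\|\hat\Theta^+(y)\|\le C\int_y^\infty\beta,\qquad\|\hat\Theta^-(y)\|\le C\int_{-\infty}^y\beta .
\]
Define $p_\pm$ on $\gh$ by $(f,p_\pm f)=\int_{\pm y>0}\|\hat f(y)\|^2\dd y$. Then $p_++p_-=1$, so \eqref{e:theta} also holds for $\Theta=p_+\Theta^++p_-\Theta^-$. By Hardy's inequality,
\[
\|\Theta\|^2\le\int_0^\infty\|\hat\Theta^+\|^2+\int_{-\infty}^0\|\hat\Theta^-\|^2
\le C\|y\beta\|_{L^2}^2\le C\|\partial_{\kappa_2}(\zeta G)\|^2 .
\]
Since $\sum_j\|\Theta(f_j)\|^2\le\|\Theta\|^2$, the lemma follows.
\end{proof}

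The following lemma says that an approximate eigenvector is locally a mixture of true eigenvectors. We write $x_{k,n}\approx0$ if $\lim_k\limsup_n|x_{k,n}|=0$. Let $\Pi_{k,\ve}$ be the joint spectral projection of the commuting operators $H_k,M_k,R_k,R_k^\cS$ defined by
\begin{equation}\label{e:Pi}
\dist(H_k,\spp(H))<\ve,\qquad|H_k+M_k+R_k-\lambda|<\ve,\qquad R_k=R_k^\cS .
\end{equation}

\begin{lemma}\label{l:limit}
Under the assumptions of Theorem~\ref{t:mourre}, let $\lambda<\Sigma$ and let $u_n\in\cD(H)$ be unit vectors with $(H-\lambda)u_n\to0$. Along a subsequence, for every $\ve>0$,
\begin{equation}\label{e:limit}
(u_n,Ku_n)-(u_n,R_k^\cS u_n)\approx0,\qquad\|(1-\Pi_{k,\ve})u_n\|\approx0 .
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: a limit state.} Let $\cB_k$ be the algebra of bounded operators on the first factor $\gF(\varpi_k)$. We have $\|H_{0,k}u_n\|\le C$, and $H_{0,k}$ has compact resolvent. So, along a subsequence, the reduced density matrices of $u_n$ on $\gF(\varpi_k)$ converge in trace norm for every $k$. Call the limits $\rho_k$. For $l>k$, $\rho_k$ is a partial trace of $\rho_l$.

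The increasing sequence $\nu_k=\tr\rho_kN$ is bounded. For massive particles this follows from the energy bound. For massless neutrinos it follows from Lemma~\ref{l:soft} with $\zeta=1$. Regard $\rho_k$ as an operator in $\gF\supset\gF(\varpi_k)$. For $l>k$ we have $\tr\rho_l(1-\Gamma(\varpi_k))\le\nu_l-\nu_k$, and therefore
\[
\|\rho_l-\Gamma(\varpi_k)\rho_l\Gamma(\varpi_k)\|_{\rm tr}\le2(\nu_l-\nu_k)^{1/2}.
\]
Taking the partial trace gives the same bound for $\rho_k-\Gamma(\varpi_k)\rho_l\Gamma(\varpi_k)$. Hence $\rho_k$ converges in trace norm to a density matrix $\rho$ on $\gF$, and
\[
\lim_n(u_n,Xu_n)=\tr\rho X\qquad\text{for }X\in\textstyle\bigcup_k\cB_k .
\]

\emph{Step 2: $\rho$ is stationary.} Let $X\in\cB_j$ and $k\ge j$. The evolution of $X$ under $H_k+M_k+R_k$ is $\e^{itH_k}X\e^{-itH_k}$, which lies in $\cB_k$. By \eqref{e:approx},
\begin{equation}\label{e:energy}
\|(H_k+M_k+R_k-\lambda)u_n\|\approx0 .
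\end{equation}
It follows that $\tr\rho(\e^{itH_k}X\e^{-itH_k}-X)\to0$ as $k\to\infty$. Now $\e^{itH_k}\to\e^{itH}$ strongly, and $\bigcup_j\cB_j$ is $\sigma$-weakly dense in the bounded operators on $\gF$. So $\rho$ commutes with $\e^{itH}$. Being of trace class, it has the form $\rho=\sum_j\alpha_j|\phi_j\ra\la\phi_j|$ with eigenvectors $\phi_j$ of $H$. From $\tr\rho H_{0,k}^2\le C$ and Fatou's lemma we get $\sum_j\alpha_j\|H_0\phi_j\|^2<\infty$.

\emph{Step 3.} For $b>0$ we have $K_k\one(H_{0,k}\le b)\in\cB_k$, and
\[
|(u,K_k\one(H_{0,k}>b)u)|\le Cb^{-1}\|(H_0+1)u\|^2 .
\]
Hence $\lim_n(u_n,K_ku_n)=\sum_j\alpha_j(\phi_j,K_k\phi_j)$. By dominated convergence and the virial theorem, this tends to zero as $k\to\infty$. With \eqref{e:approx}, this proves the first part of \eqref{e:limit}.

Let $f(x)=\min(1,\dist(x,\spp(H)))$. Then $\tr\rho f(H_k)\to\tr\rho f(H)=0$, so $(u_n,f(H_k)u_n)\approx0$. This and \eqref{e:energy} give the first two conditions in \eqref{e:Pi}, by Chebyshev's inequality. We may assume $2\ve<\Sigma-\lambda$. The two conditions then imply $M_k<\Sigma-E$. So all outer particles belong to $\cS$, which gives the third condition.
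\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:mourre}]
$(a)$ Let $u_n$ be orthonormal eigenvectors whose eigenvalues tend to $\lambda<\Sigma$. Suppose that $\lambda$ is not in the closed set $\overline{\spp(H)}+T$. We pass to the subsequence of Lemma~\ref{l:limit}. By the virial theorem, $(u_n,R_k^\cS u_n)\approx0$. Hence $\|(1-\Pi'_{k,\ve})u_n\|\approx0$, where $\Pi'_{k,\ve}=\Pi_{k,\ve}\one(R^\cS_k\le\ve)$. If $\ve$ is small, \eqref{e:Pi} forces $M_k=0$ on the range of $\Pi'_{k,\ve}$.

If $\mu>0$, this range contains no outer particles. If $\mu=0$, its outer particles are neutrinos with $\kappa\le2\ve$. In that case let $\zeta_\ve$ be equal to $1$ on $[0,2\ve]$, to $0$ on $[3\ve,\infty)$, and affine in between. Lemma~\ref{l:soft}, applied to constant sequences, gives
\[
\|(1-\Gamma(\varpi_k))\Pi'_{k,\ve}u_n\|^2\le(u_n,\dG(\zeta_\ve^2\one_c)u_n)\le C\|\partial_{\kappa_2}(\zeta_\ve G)\|^2 ,
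\]
with $C$ independent of $n$, $k$ and $\ve$. The right side tends to zero with $\ve$, by Hypothesis~\ref{h}$(ii)$.

In both cases we find $k$ such that $\|\Gamma(\varpi_k)u_n\|\ge1/2$ for large $n$. This is impossible, because $u_n\to0$ weakly, $\|H_{0,k}u_n\|\le C$, and $\Gamma(\varpi_k)(H_{0,k}+1)^{-1}$ is compact.

Thus every accumulation point below $\Sigma$ belongs to $\overline{\spp(H)}+T$. Since $\min T>0$ and $H\ge E$, finitely many iterations show that $\overline{\spp(H)}\cap(-\infty,\Sigma)\subset\tau$. As $T$ is discrete, the assertions on $\tau$ and on accumulation points follow. Finally, Lemma~\ref{l:limit} with $\lambda=E$ shows that there are eigenvalues below $E+2\ve$ for every $\ve>0$. So $E\in\tau$, that is, $E$ is an eigenvalue.

$(b)$ If \eqref{e:mourre} fails for every $\Delta$, there are unit vectors with $(H-\lambda)u_n\to0$ and $(u_n,Ku_n)<\theta$. Let $2\ve<\dist(\lambda,\tau)$. On the range of $\Pi_{k,\ve}$, the number $\lambda-R_k$ is within $2\ve$ of a point of $\tau$. Since $R_k\ge0$, that point is at most $\lambda-d(\lambda)$. Hence $R_k^\cS\ge(d(\lambda)-2\ve)\Pi_{k,\ve}$. By \eqref{e:limit}, $\theta\ge d(\lambda)-2\ve$, a contradiction for small $\ve$.

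Now let $\mu=0$, and write $\lambda=e+m'+d(\lambda)$ with $H\phi=e\phi$, $\|\phi\|=1$ and $m'\in T\cup\{0\}$. Let $\chi_k$ be a normalized product of outer eigenstates of $\kappa_k$. We choose massive particles of total mass $m'$ whose kinetic energies tend to $0$, and one neutrino whose energy tends to $d(\lambda)$. Put $u_k=\Gamma(\varpi_k)\phi\otimes\chi_k$. Since $\Gamma(\varpi_k)\phi\to\phi$ in $\cD(H_0)$, \eqref{e:approx} gives $(H-\lambda)u_k\to0$ and $(u_k,Ku_k)\to d(\lambda)$. Moreover $\|u_k\|\to1$ and $(1-\one_\Delta(H))u_k\to0$ in $\cD(H)$. So \eqref{e:mourre} implies $\theta\le d(\lambda)$.
\end{proof}

\section{Proof of Theorems~\ref{t:all} and \ref{t:sector}}\label{s:all}

We use two known facts. Let $H$ be bounded below and of class $C^2(A)$, and let \eqref{e:mourre} hold with $\theta>0$ on an open interval $\Delta$.

First, for $s>1/2$, the operators $\la A\ra^{-s}(H-\lambda\pm i\ve)^{-1}\la A\ra^{-s}$ converge in norm as $\ve\downarrow0$, locally uniformly in $\lambda\in\Delta$, and the spectrum in $\Delta$ is purely absolutely continuous. See \cite[Chapter 7]{ABG} and \cite[Theorems 0.1 and 0.2]{Sa}.

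Second, $\|\la A\ra^{-s}\e^{-itH}f(H)\la A\ra^{-s}\|\le C\la t\ra^{-s}$ for $0<s<1$ and $f\in C_0^\infty(\Delta)$. This is \cite[Theorem 1.1]{HSS} with $n=2$, together with the remark on local decay that follows it.

Theorem~\ref{t:all} follows from these facts, Theorem~\ref{t:mourre} with $\mu=0$, Lemma~\ref{l:gs} and a partition of unity.

For Theorem~\ref{t:sector}, note that $\gF^{(q)}$ reduces $H$ and $A$. Let $\tau_q$ be the set of $\lambda<\Sigma$ such that \eqref{e:mourre} holds in $\gF^{(q)}$ for no $\theta>0$ and no open $\Delta\ni\lambda$. This set is closed in $(-\infty,\Sigma)$, and it remains to see that it is countable.

Mark by $(\mu)$ the objects attached to $H^{(\mu)}$, $\mu>0$. By Theorem~\ref{t:mourre}, the part of $\tau_q$ below $\Sigma^{(\mu)}+\mu q$ lies in the countable set $\tau^{(\mu)}+\mu q$. Since $\cM\le C(H-E+1)$, we have $H^{(\mu)}\ge H-\mu\cM\ge E-C\mu$ for small $\mu$. So $\liminf_{\mu\to0}(\Sigma^{(\mu)}+\mu q)\ge\Sigma$, and $\tau_q$ is countable. \qed

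\section{Proof of Proposition~\ref{p:dress}}\label{s:dress}

Let $|g|\le1$ and $\mu=m_1/2$. We work with $\tilde H=H^{(\mu)}$, whose domain is $\gD$, and with $\tilde\omega=\omega-\mu\mathsf q\ge m_1/2$.

Lemma~\ref{l:app} provides real, species preserving orthogonal projections $0=\pi_{-1}\le\pi_0\le\pi_1\le\dots$, increasing to $1$, with the following properties. If $\dot\pi_k=\pi_k-\pi_{k-1}$ and $w=\sum_{k\ge0}4^{-ks}\dot\pi_k$, then for $0<\sigma<1$,
\begin{equation}\label{e:pi}
\|f\|_\sigma^2\asymp\sum_{k\ge0}4^{k\sigma}\|\dot\pi_kf\|^2,\qquad
\|w^{1/2}f\|\le C\|f\|_{-s},\qquad\|[\kappa,\pi_k]\|\le C2^{-k}.
\end{equation}
We say that an operator has \emph{level} $k$ if it acts on the first factor of \eqref{e:fact} for $\pi=\pi_k$. It then also has level $k+1$. Put
\[
N_k=\dG(\pi_k),\qquad\loc v=\|\dG(w)^{1/2}v\|=\|w^{1/2}\bPsi v\| .
\]
An operator $X$ of level $n\ge0$ with $X\Omega=0$ vanishes on $\ker N_n$. Since $N_n\le4^{ns}\dG(w)$, such an operator satisfies
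\begin{equation}\label{e:principle}
\|Xv\|\le2^{ns+1}\|X(N_n+1)^{-1/2}\|\,\loc v .
\end{equation}

We decompose $\tilde H$ by levels. For $l\ge0$ let
\[
h_l=\dot\pi_l\kappa\pi_{l-1}+\pi_{l-1}\kappa\dot\pi_l,\quad
G_l=(\pi_l^{\otimes3}-\pi_{l-1}^{\otimes3})G,\quad V_l=\dG(h_l)+gH_I(G_l).
\]
The operator $V_l$ has level $l$, and $\|h_l\|+\|G_l\|\le C2^{-lr}$ by \eqref{e:pi}. The operator $\omega'=\tilde\omega-\sum_lh_l$ commutes with every $\pi_k$. Its diagonal blocks are those of $\tilde\omega$, so $\omega'\ge m_1/2$. Therefore $H'=\dG(\omega')$ has domain $\gD$, and
\[
\tilde H=H'+V,\qquad V=\sum_lV_l .
\]

For $\phi\in\gF$ let $\phi_{-1}=(\Omega,\phi)\Omega$ and $\phi_k=(\Gamma(\pi_k)-\Gamma(\pi_{k-1}))\phi$ for $k\ge0$. Put
\[
|\phi|_1=\sum_{k\ge-1}\|\phi_k\|,\qquad\|\phi\|_\cL^2=\sum_{k\ge-1}4^{kr}\|(N+1)\phi_k\|^2 .
\]
The second norm defines a Hilbert space $\cL$. If $|\phi|_1<\infty$, we set
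\[
Y(\phi)=\sum_{k\ge-1}|\phi_k\ra\la\Omega|\otimes\one ,
\]
where the $k$-th term is taken in the factorization for $\pi_k$. Then $Y(\Omega)=1$, $Y(\phi)\Omega=\phi$ and $\|Y(\phi)\|\le|\phi|_1$. If $\phi\in\gF(\pi_n)$, then $Y(\phi)$ has level $n$ and
\begin{equation}\label{e:Y}
\|Y(\phi)\|\le|\phi|_1\le(n+2)^{1/2}\|\phi\| .
\end{equation}
For $\Theta\in\gh\otimes\gF$, the vector $Y(\Theta)v$ is obtained by applying the linear map $\phi\mapsto Y(\phi)v$ in the second factor. Let $\gG^r\subset\gG$ be the space of families of kernels in $\gh^r\otimes\gh^r$.

The next lemma says that $Y(\phi)v$ behaves like a product of $\phi$ and $v$, up to errors controlled by $\loc v$.

\begin{lemma}\label{l:Y}
Let $\phi\in\cL$, $F\in\gG^r$ and $v\in\gD$. Then $|B(F)\phi|_1$ and $|V\phi|_1$ are finite, and the following holds.

\noindent$(a)$ $\|w^{1/2}(\bPsi Y(\phi)v-Y(\bPsi\phi)v)\|\le C\|\phi\|_\cL\loc v$.

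\noindent$(b)$ $\|B(F)Y(\phi)v-Y(B(F)\phi)v\|\le C\|F\|_{\gG^r}\|\phi\|_\cL\loc v$.

\noindent$(c)$ The operator $Z(\phi)=[V,Y(\phi)]-Y(V\phi)+Y(\phi)Y(V\Omega)$ satisfies
\[
\|Z(\phi)v\|\le C\|\phi\|_\cL\loc v .
\]

\noindent$(d)$ If also $\phi\in\gD$ and $|\tilde H\phi|_1<\infty$, then $Y(\phi)$ preserves $\gD$ and $[H',Y(\phi)]$ is bounded. With $H^\flat=\tilde H-Y(V\Omega)$, we have on $\gD$
\[
\tilde HY(\phi)=Y(\tilde H\phi)+Y(\phi)H^\flat+Z(\phi).
\]
\end{lemma}

\begin{proof}
Let $F_l=(\pi_l^{\otimes2}-\pi_{l-1}^{\otimes2})F$, so that $\|F_l\|\le C2^{-lr}\|F\|_{\gG^r}$. We expand in $\phi_k$, $F_l$ and $V_l$, and write $n=\max(k,l)$. All the resulting sums converge because $\|(N+1)\phi_k\|\le2^{-kr}\|\phi\|_\cL$ and
\begin{equation}\label{e:sum}
\sum_{k\ge-1,\ l\ge0}(n+2)^{1/2}\,2^{ns-kr-lr}<\infty .
\end{equation}
The vectors $B(F_l)\phi_k$ and $V_l\phi_k$ lie in $\gF(\pi_n)$, so \eqref{e:Y} gives the first assertion. For fixed $k$ let $v'=\one(N_k=0)v$. Then $Y(\phi_k)v=\phi_k\otimes v'$.

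$(a)$ The vector $\bPsi(\phi_k\otimes v')$ is the sum of $(\bPsi\phi_k)\otimes v'=Y(\bPsi\phi_k)v'$ and, up to fermionic signs, $\phi_k\otimes\bPsi v'$. So the contribution of $\phi_k$ is at most
\[
\|\phi_k\|\,\loc{v'}+(k+2)^{1/2}\|N^{1/2}\phi_k\|\,\|v-v'\| .
\]
It remains to use $\loc{v'}\le\loc v$ and $\|v-v'\|\le2^{ks}\loc v$.

$(b)$ The operator $X=B(F_l)Y(\phi_k)-Y(B(F_l)\phi_k)$ has level $n$ and annihilates $\Omega$. By Lemma~\ref{l:Ntau} and \eqref{e:Y},
\[
\|X(N_n+1)^{-1/2}\|\le C(n+2)^{1/2}\|F_l\|\,\|(N+1)^{1/2}\phi_k\| .
\]
Now apply \eqref{e:principle} and \eqref{e:sum}.

$(c)$ The operator $[V_l,Y(\phi_k)]-Y(V_l\phi_k)+Y(\phi_k)Y(V_l\Omega)$ has level $n$ and annihilates $\Omega$. Its last two terms have norm at most $C(n+2)^{1/2}2^{-lr}\|(N+1)\phi_k\|$. By \eqref{e:principle} and \eqref{e:sum}, it suffices to prove
\begin{equation}\label{e:comm}
\|[V_l,Y(\phi_k)]v\|\le C2^{-lr}\|(N+1)\phi_k\|\,\|(N_n+1)^{1/2}v\| .
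\end{equation}
Split each leg of $V_l$ according to $1=\pi_k+(1-\pi_k)$. The terms without a leg in $\pi_k\gh$ act on the second factor and commute with $Y(\phi_k)$. Every other term $X$ satisfies
\[
\|Xu\|\le C2^{-lr}\|(N_k+1)^{1/2}(N_n+1)^{1/2}u\| .
\]
For a cubic term this is Lemma~\ref{l:Ntau}. Indeed, there are two fermionic legs, so $i_0$ can be chosen different from a given leg in $\pi_k\gh$. For the quadratic terms it follows from
\[
|(u',\dG(\pi_jh\pi_{j'})u)|\le\|h\|\,\|N_j^{1/2}u'\|\,\|N_{j'}^{1/2}u\|,
\]
since they commute with $N_n$ and change $N_k$ by at most one. Taking $u=\phi_k\otimes v'$ bounds $XY(\phi_k)v$ as in \eqref{e:comm}. The identity $Y(\phi_k)X=Y(\phi_k)X\one(N_k\le3)$ does the same for $Y(\phi_k)Xv$.

$(d)$ We have $|H'\phi|_1\le|\tilde H\phi|_1+|V\phi|_1<\infty$. Since $\omega'$ commutes with all the $\pi_k$, we have $[H',Y(\phi_k)]=Y((H'\phi)_k)$. Summing over $k$ gives $[H',Y(\phi)]=Y(H'\phi)$. The formula follows from the definition of $Z(\phi)$.
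\end{proof}

We now turn to the interacting vacuum. Zero is a simple isolated eigenvalue of $\dG(\tilde\omega)$. By regular perturbation theory, for small $g$ the number $e_g=\inf\sigma(\tilde H)$ is a simple eigenvalue. It has an eigenvector $\Omega_g$ with
\[
(\Omega,\Omega_g)=1,\qquad\|(N+1)(\Omega_g-\Omega)\|\le C|g| .
\]
Simplicity and $(\Omega,\Omega_g)\neq0$ imply $Q\Omega_g=0$. Hence $H\Omega_g=e_g\Omega_g$. Let $\Phi=\bPsi\Omega_g$.

\begin{lemma}\label{l:vac}
For small $g$ we have $\|\Omega_g-\Omega\|_\cL+\|\Phi\|_{\gh^r\otimes\cL}\le C|g|$.
\end{lemma}

\begin{proof}
For $k\ge0$ the vector $\phi_k$ has at least one particle in $\dot\pi_k\gh$. So \eqref{e:pi} gives
\[
\|\phi\|_\cL\le C\big(\|\phi\|+\|\bPsi\phi\|_{\gh^r\otimes\cD(N)}\big).
\]
It is therefore enough to show that $\Phi$ is $O(g)$ in $\gh^r\otimes\cD(N)$, and that $\bPsi\Phi$ is $O(g)$ in $\gh^r\otimes\gh^r\otimes\cD(N)$.

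By \eqref{e:pull} for $\tilde H$,
\begin{equation}\label{e:Phi}
(\tilde H-e_g+\tilde\omega)\Phi=-g\bJ\Omega_g .
\end{equation}
By \eqref{e:B}, $\bJ\Omega_g$ is bounded in $\gh^r\otimes\gF$. On $x\ge m_1/2$, the function $x\mapsto(N+1)(\tilde H-e_g+x)^{-1}$ and its first two derivatives are bounded in norm, uniformly in $g$. Lemma~\ref{l:app}$(b)$ gives the bound on $\Phi$.

A second application of \eqref{e:pull} gives
\[
(\tilde H-e_g+\tilde\omega\otimes\one+\one\otimes\tilde\omega)\bPsi\Phi=-g\Theta,\qquad
\Theta(f,f')=\Psi(f')J(f)\Omega_g+J(f')\Phi(f).
\]
For $f,f'$ of definite species, $\Psi(f')J(f)\Omega_g=\pm J(f)\Phi(f')+J(f,f')\Omega_g$. Here $J(f,f')$ is a sum of single legs whose kernels are $G$ or $\bar G$ contracted with $f$ and $f'$. By \eqref{e:B}, Hypothesis~\ref{h}$(iii)$ and the bound on $\Phi$, the three resulting terms of $\Theta$ are bounded in $\gh^r\otimes\gh^r\otimes\gF$. We conclude by applying Lemma~\ref{l:app}$(b)$ in each of the two variables.
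\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:dress}]
Let $U=Y(\Omega_g)$. By Lemma~\ref{l:vac}, $\|U-1\|\le1/2$ for small $g$. By Lemma~\ref{l:Y}$(d)$ and the Neumann series, $U$ and $U^{-1}$ are bounded on $\gD$. For $u\in\gD$ we put $v=U^{-1}u$ and define
\[
\bD u=\bPsi u-Y(\Phi)v,\qquad D(f)=\Psi(f)-Y(\Phi(f))U^{-1},
\]
so that $(\bD u)(f)=D(f)u$. Lemma~\ref{l:Y}$(a)$ with $\phi=\Omega_g-\Omega$ gives $\|w^{1/2}(\bD u-\bPsi v)\|\le C|g|\,\loc v$. By \eqref{e:pi}, for small $g$,
\begin{equation}\label{e:coercive}
\loc v\le2\|w^{1/2}\bD u\|\le C[u].
\end{equation}

\emph{Proof of $(b)$.} Define a linear map $\mathcal T_u:\gG^r\oplus\cL\to\gF$ by
\[
\mathcal T_u(F\oplus\phi)=\big(B(F)U-Y(B(F)\Omega_g)\big)v+Z(\phi)v-Y(\phi)U^{-1}Z(\Omega_g)v .
\]
By Lemma~\ref{l:Y} and \eqref{e:coercive}, $\|\mathcal T_u\|\le C[u]$. We set
\[
\bF u=(\one\otimes\mathcal T_u)(g\bG\oplus\Phi).
\]
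The vector $g\bG\oplus\Phi$ has norm $O(g)$ in $\gh^r\otimes(\gG^r\oplus\cL)$. This gives $(b)$, with $\gamma(y)=C\|g\hat\bG(y)\oplus\hat\Phi(y)\|$.

\emph{Proof of $(a)$.} Lemma~\ref{l:Y}$(d)$ with $\phi=\Omega_g$ gives
\[
U^{-1}\tilde Hu=(e_g+H^\flat)v+U^{-1}Z(\Omega_g)v .
\]
Let $f\in\cD(\omega)$ and $\phi=\Phi(f)$. By \eqref{e:Phi}, $\phi\in\gD$ and
\[
(\tilde H-e_g)\phi=-\Phi(\tilde\omega f)-gJ(f)\Omega_g .
\]
In particular $|\tilde H\phi|_1<\infty$. So Lemma~\ref{l:Y}$(d)$ applies to $\phi$ and gives
\[
[\tilde H,Y(\phi)U^{-1}]u=Y((\tilde H-e_g)\phi)v+Z(\phi)v-Y(\phi)U^{-1}Z(\Omega_g)v .
\]
Adding \eqref{e:pull}, we obtain, in the sense of forms on $\gD$,
\[
[D(f),\tilde H]u=D(\tilde\omega f)u+(\bF u)(f).
\]
The $\pi_k$ preserve the species and $Q\Omega_g=0$. Hence $\e^{itQ}D(f)\e^{-itQ}=D(\e^{it\mathsf q}f)$, and so $[D(f),Q]=D(\mathsf qf)$. The last display therefore also holds with $H$ and $\omega$ in place of $\tilde H$ and $\tilde\omega$. For $\chi\in\gD$ it yields
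\[
\frac{\dd}{\dd t}\big(\e^{-itH}\chi,D(\e^{-it\omega}f)\e^{-itH}u\big)
=-i\big(\e^{-itL}(f\otimes\chi),\bF\e^{-itH}u\big).
\]
Integration gives $(a)$.

\emph{Proof of $(c)$.} We have $\|\bPsi u\|_s\le\|W_su\|$, and $\|Y(\Phi)v\|_s\le C\|u\|$ by Lemma~\ref{l:vac}. This gives the first inequality.

For the second, let $\Xi\phi=\sum_{k\ge-1}2^{-(k+1)s}\phi_k$. By \eqref{e:pi}, $\Xi^{-1}W_s^{-1}$ is bounded, and
\[
\|\Xi(v-v_{-1})\|\le\loc v .
\]
The operator $Y(\phi_k)$ commutes with $\Gamma(\pi_l)$ for $l\ge k$, so $\|\Xi Y(\phi_k)\Xi^{-1}\|\le2^{(k+1)s}\|\phi_k\|$. Since $s<r$, it follows that $\|\Xi U\Xi^{-1}\|\le C$. Thus $\|W_s^{-1}U(v-v_{-1})\|\le C\loc v$.

Finally, $(1-P)u=(1-P)U(v-v_{-1})$ because $U\Omega=\Omega_g$. The operator $W_s^{-1}(1-P)W_s$ is bounded because $\|W_s\Omega_g\|\le C$. Now \eqref{e:coercive} completes the proof.
\end{proof}

\section{Proof of Theorem~\ref{t:small}}\label{s:small}

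Let $P$ be as in Proposition~\ref{p:dress}. We check below that it is the ground state projection. We shall use
\begin{equation}\label{e:conv}
\|\widehat{\e^{-itL}\Theta}(y)\|=\|\hat\Theta(y-t)\|,\qquad
\int_\R\la y\ra^{-2s}\la y-t\ra^{-2s}\dd y\le C\la t\ra^{-2s}.
\end{equation}

\emph{Proof of $(ii)$.} By taking adjoints, it suffices to consider $\mathrm{Re}\,z\in I$ and $\ve=\mathrm{Im}\,z>0$. We claim that
\begin{equation}\label{e:L}
\|(L-z)^{-1}\Theta\|_{-s}\le C\|\Theta\|_s,\qquad\|(L-z)^{-2}\Theta\|_{-s}\le C\ve^{s-3/2}\|\Theta\|_s .
\end{equation}
On the species in $\cS$, write $(L-z)^{-j}$, $j=1,2$, as a Laplace transform of $\e^{-itL}$. By \eqref{e:conv}, the norm in question is at most the Hilbert--Schmidt norm of the kernel
\[
\la y\ra^{-s}|y-y'|^{j-1}\e^{-\ve|y-y'|}\la y'\ra^{-s}.
\]
The square of that norm is at most $C\int_0^\infty t^{2j-2}\e^{-2\ve t}\la t\ra^{-2s}\dd t$, which gives \eqref{e:L}. Other species occur only in Case I. There $E\ge-\delta/2$ for small $g$, so $L-\mathrm{Re}\,z\ge\delta/2$ on those species, and \eqref{e:L} holds again.

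Let $R=(H-z)^{-1}$ and $\chi\in\gD\cap\cD(W_s)$. The Laplace transform of Proposition~\ref{p:dress}$(a)$, applied to $\chi$ and then to $R\chi$, gives
\begin{align*}
\bD R\chi&=(L-z)^{-1}(\bD\chi-\bF R\chi),\\
\bD R^2\chi&=(L-z)^{-2}(\bD\chi-\bF R\chi)-(L-z)^{-1}\bF R^2\chi .
\end{align*}
By \eqref{e:L} and Proposition~\ref{p:dress}$(b)$, $(c)$,
\begin{align*}
[R\chi]&\le C\|W_s\chi\|+C|g|\,[R\chi],\\
[R^2\chi]&\le C\ve^{s-3/2}(\|W_s\chi\|+[R\chi])+C|g|\,[R^2\chi].
\end{align*}
The left sides are finite, so the last terms can be absorbed for small $g$. The space $\gD\cap\cD(W_s)$ is a core for $W_s$. By Proposition~\ref{p:dress}$(c)$, the function in $(ii)$ is therefore bounded, and its derivative is $O(\ve^{s-3/2})$. Given $z,z'$ and $\eta=|z-z'|$, integration along the segments joining $z$, $z+i\eta$, $z'+i\eta$, $z'$ gives the H\"older bound.

\emph{Proof of $(i)$.} By the bound just proved, the restriction of $H$ to the range of $1-P$ has purely absolutely continuous spectrum in $I$. It remains to show that $e_g=E$.

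Let $0<\mu\le m_1/2$. By Lemma~\ref{l:gs}, $H^{(\mu)}$ has a normalized ground state $\phi$, which we may take in some sector $\gF^{(q)}$. Its energy satisfies $E^{(\mu)}\le(\Omega,H^{(\mu)}\Omega)=0$. Hence $q\le(\phi,\cM\phi)\le C$, uniformly in $\mu$. So $\phi$ is an eigenvector of $H$ with eigenvalue $E^{(\mu)}+\mu q\le C\mu$. For small $\mu$ this eigenvalue lies in $I$, so $\phi$ is a multiple of $\Omega_g$. Then $q=0$ and $E^{(\mu)}=e_g$. It follows that $H\ge e_g+\mu q'$ on every sector $\gF^{(q')}$. Letting $\mu\to0$ gives $E=e_g$.

\emph{Proof of $(iii)$.} It suffices to treat $t\ge0$. Let $u\in\gD\cap\cD(W_s)$ and
\[
x=\sup_{0\le t\le t_0}\la t\ra^s[\e^{-itH}u]<\infty .
\]
We estimate the two terms in Proposition~\ref{p:dress}$(a)$ for $0\le t\le t_0$. Since $\la t\ra\le2\la y\ra\la y-t\ra$,
\[
\|\e^{-itL}\bD u\|_{-s}\le C\la t\ra^{-s}\|W_su\| .
\]
By \eqref{e:conv} and the Cauchy--Schwarz inequality, the Fourier transform of the integral term has norm at most
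\[
x\int_0^t\gamma(y-t+t')\la t'\ra^{-s}\dd t'\le C|g|\,x\,\la y-t\ra^{-s}.
\]
By \eqref{e:conv} again, the norm $\|\cdot\|_{-s}$ of that term is at most $C|g|\,x\la t\ra^{-s}$. Hence $x\le C\|W_su\|+C|g|x$, with $C$ independent of $t_0$. For small $g$, Proposition~\ref{p:dress}$(c)$ gives $(iii)$. \qed

\section{Proof of Proposition~\ref{p:ex}}\label{s:ex}

Let all kernels vanish except $G^{(1)}_{1,+}=f_1\otimes f_2\otimes f_3$, where the $f_j$ are real and nonzero. We take $f_1,f_2$ smooth and compactly supported away from zero momentum, with $\omega(p_1)+|p_2|\le m_W$ on the support of $f=f_1\otimes f_2$. The hypotheses of \cite{BG} then hold for any $f_3\in L^2$. Also $H\Omega=0$, so $E\le0$.

$(a)$ Take $f_3\in C_0^\infty$. The function $g\mapsto E$ is finite and concave, hence continuous, and it vanishes at $g=0$. The operator $H_I\neq0$ changes sign under conjugation by $(-1)^{N_W}$, so it has a negative expectation in some vector of $\cD(H_0)$. Thus $E\to-\infty$ as $g\to\infty$, and $E=-\eta$ for some $g>0$. Then $E+\eta=0$ is an eigenvalue.

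For $(b)$ and $(c)$ take $f_3=h(\kappa)e$ in the energy representation, where $e\in\gk$ is a real unit vector of the boson species $a_+$. The states with one such boson, together with the states with one pair $b_{1,+}c_{1,-}$, form an invariant subspace. On it,
\[
H=\begin{pmatrix}m_W+\kappa&g|f_3\ra\la f|\\ g|f\ra\la f_3|&\omega_{12}\end{pmatrix},\qquad\omega_{12}=\omega(p_1)+|p_2| .
\]
For $x\ge1$ outside the support of $h$, put
\[
\alpha(x)=\int\frac{h(\kappa)^2}{x-\kappa}\dd\kappa,\qquad\beta(x)=\big(f,(m_W+x-\omega_{12})^{-1}f\big).
\]
The function $\beta$ is positive, continuous and bounded on $[1,\infty)$. If $g^2\alpha(x)\beta(x)=1$, then
\[
(x-\kappa)^{-1}f_3\ \oplus\ g\alpha(x)(m_W+x-\omega_{12})^{-1}f
\]
is an eigenvector with eigenvalue $m_W+x>E$.

$(b)$ Take $h=\one_{[1,2]}$, which is in $H^r(\R)$ for all $r<1/2$. Then $\alpha(x)=\log\frac{x-1}{x-2}$ for $x>2$, so $\alpha\beta$ takes every positive value.

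$(c)$ Fix a real $\varphi\in C_0^\infty((-2,-1))$ with $\|\varphi\|_{L^2}=1$. For $\nu\ge1$ let
\[
h_\nu(x)=(\nu^{1/2}+\nu^{-1/2}\one_{x<0})\,\varphi(\nu^{-1}\log|x|).
\]
This function is supported in $\e^{-2\nu}\le|x|\le\e^{-\nu}$. In polar coordinates $(\varrho,\vartheta)$ on the upper half-plane, it is the trace of $(\nu^{1/2}+\nu^{-1/2}\vartheta/\pi)\varphi(\nu^{-1}\log\varrho)$, whose $H^1$ norm is bounded in $\nu$. Hence
\[
\|h_\nu\|_{H^{1/2}(\R)}\le C,\qquad\text{while}\qquad-\int\frac{h_\nu(x)^2}{x}\dd x=2\nu+1 .
\]
Put $x_n=1+2^{-n}$ and $h(\kappa)=\sum_{n\ge1}2^{-n}h_{8^n}(\kappa-x_n)$. Then $h\in H^{1/2}(\R)$, the terms have disjoint supports in $\R_+$, and $h$ vanishes near each $x_n$. For $j\ne n$, the support of the $j$-th term is at distance at least $2^{-j-2}$ from $x_n$. So that term contributes $O(2^{-j})$ to $\alpha(x_n)$, and $\alpha(x_n)\ge2^{n+1}-C$. For large $n$ we take $g_n=(\alpha(x_n)\beta(x_n))^{-1/2}$, which tends to zero. \qed

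\appendix
\section{}

We collect here the standard facts on the spaces $\gh^\sigma$ that were used in Section~\ref{s:dress}. On the species outside $\cS$, let $\pi_k=1$ for $k\ge0$. On the species in $\cS$, let $\pi_k$ be the orthogonal projection onto the continuous functions of $\kappa$ that vanish at $0$ and are affine on each interval $[j2^{-k},(j+1)2^{-k}]$.

\begin{lemma}\label{l:app}
Let $0<\sigma<1$.

\noindent$(a)$ The $\pi_k$ increase to $1$, preserve $\cD(\kappa)$, and satisfy \eqref{e:pi}.

\noindent$(b)$ Let $\kappa\mapsto X(\kappa)$ be a bounded Lipschitz function with values in the bounded operators from a Hilbert space $\cH$ to a Hilbert space $\cH'$. Multiplication by $X$ maps $\gh^\sigma\otimes\cH$ into $\gh^\sigma\otimes\cH'$, with norm at most $C(\sup\|X\|+\mathrm{Lip}\,X)$.
\end{lemma}

\begin{proof}
Only the species in $\cS$ matter. There $\gh^1=H^1_0(\R_+;\gk)$, and $\gh^\sigma$ consists of the functions whose extension by zero is in $H^\sigma(\R;\gk)$. This is the interpolation space $(\gh^0,\gh^1)_{\sigma,2}$, see \cite[Chapter 1, \S11]{LM}. Part $(b)$ is clear for $\sigma=0$ and $\sigma=1$, and follows by interpolation.

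Interpolation at the nodes, and a computation on each interval, give
\[
\|(1-\pi_k)f\|\le C2^{-k}\|f\|_1,\qquad\|\pi_kf\|_1\le C2^k\|\pi_kf\| .
\]
These Jackson and Bernstein inequalities imply that the squared norm of $(\gh^0,\gh^1)_{\sigma,2}$ is equivalent to $\|f\|^2+\sum_k4^{k\sigma}\|(1-\pi_k)f\|^2$, see \cite[Chapter 7, \S9]{DL}. This is the first relation in \eqref{e:pi}. The second follows from
\[
(f,wf)\le\|f\|_{-s}\|wf\|_s\le C\|f\|_{-s}(f,wf)^{1/2}.
\]

The hat functions spanning the range of $\pi_0$ have a tridiagonal Gram matrix, with entries $\frac16,\frac23,\frac16$. By the Neumann series, its inverse decays exponentially off the diagonal. So $\pi_0$ has an integral kernel bounded by $C\e^{-c|\kappa-\kappa'|}$, and $[\kappa,\pi_0]$ is bounded. Scaling gives $\|[\kappa,\pi_k]\|=2^{-k}\|[\kappa,\pi_0]\|$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AF} B.~Alvarez, J.~Faupin, \emph{Scattering theory for mathematical models of the weak interaction}, Rev. Math. Phys. \textbf{32} (2020); arXiv:1809.02456.

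\bibitem{ABG} W.~O.~Amrein, A.~Boutet de Monvel, V.~Georgescu, \emph{$C_0$-Groups, Commutator Methods and Spectral Theory of $N$-Body Hamiltonians}, Birkh\"auser, 1996.

\bibitem{ABFG} W.~H.~Aschbacher, J.-M.~Barbaroux, J.~Faupin, J.-C.~Guillot, \emph{Spectral theory for a mathematical model of the weak interaction: the decay of the intermediate vector bosons $W^\pm$, II}, Ann. Henri Poincar\'e \textbf{12} (2011); arXiv:1105.2247.

\bibitem{BFG1} J.-M.~Barbaroux, J.~Faupin, J.-C.~Guillot, \emph{Spectral theory near thresholds for weak interactions with massive particles}, J. Spectr. Theory \textbf{6} (2016), 505--555.

\bibitem{BFG2} J.-M.~Barbaroux, J.~Faupin, J.-C.~Guillot, \emph{Local decay for weak interactions with massless particles}, J. Spectr. Theory \textbf{9} (2019); arXiv:1611.07814.

\bibitem{BG} J.-M.~Barbaroux, J.-C.~Guillot, \emph{Spectral theory for a mathematical model of the weak interaction: the decay of the intermediate vector bosons $W^\pm$. I}, Adv. Math. Phys. (2009); arXiv:0904.3171.

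\bibitem{BM} D.~D.~Botvich, V.~A.~Malyshev, \emph{Unitary equivalence of temperature dynamics for ideal and locally perturbed Fermi-gas}, Comm. Math. Phys. \textbf{91} (1983), 301--312.

\bibitem{DG} J.~Derezi\'nski, C.~G\'erard, \emph{Asymptotic completeness in quantum field theory. Massive Pauli--Fierz Hamiltonians}, Rev. Math. Phys. \textbf{11} (1999), 383--450.

\bibitem{DL} R.~A.~DeVore, G.~G.~Lorentz, \emph{Constructive Approximation}, Springer, 1993.

\bibitem{Ge} V.~Georgescu, \emph{On the spectral analysis of quantum field Hamiltonians}, J. Funct. Anal. \textbf{245} (2007), 89--143.

\bibitem{GJ} J.~Glimm, A.~Jaffe, \emph{Quantum Field Theory and Statistical Mechanics: Expositions}, Birkh\"auser, 1985.

\bibitem{HS} M.~H\"ubner, H.~Spohn, \emph{Spectral properties of the spin-boson Hamiltonian}, Ann. Inst. H. Poincar\'e Phys. Th\'eor. \textbf{62} (1995), 289--323.

\bibitem{HSS} W.~Hunziker, I.~M.~Sigal, A.~Soffer, \emph{Minimal escape velocities}, Comm. Partial Differential Equations \textbf{24} (1999), 2279--2295.

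\bibitem{Ka} T.~Kato, \emph{Wave operators and similarity for some non-selfadjoint operators}, Math. Ann. \textbf{162} (1966), 258--279.

\bibitem{Le} M.~Lewin, \emph{Geometric methods for nonlinear many-body quantum systems}, J. Funct. Anal. \textbf{260} (2011), 3535--3595.

\bibitem{LM} J.-L.~Lions, E.~Magenes, \emph{Non-Homogeneous Boundary Value Problems and Applications I}, Springer, 1972.

\bibitem{Mo} E.~Mourre, \emph{Absence of singular continuous spectrum for certain self-adjoint operators}, Comm. Math. Phys. \textbf{78} (1981), 391--408.

\bibitem{Sa} J.~Sahbani, \emph{The conjugate operator method for locally regular Hamiltonians}, J. Operator Theory \textbf{38} (1997), 297--322.

\bibitem{Ya} D.~A.~Yarotsky, \emph{Perturbations of ground states in weakly interacting quantum spin systems}, J. Math. Phys. \textbf{45} (2004), 2134--2152.

\end{thebibliography}

\end{document}
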